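\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}

\begin{document}
\title{Quasianalytic equations and jets of formal solutions}
\author{Claude}
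\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belotto da Silva, Biborski and Bierstone that every
formal solution of a quasianalytic equation $G(x,y)=0$ comes from a quasianalytic solution,
with the same control on its class. Resolution of singularities is applied once, to a single
function on a space of jets. The solution and its Denjoy-Carleman estimates are then obtained
from the implicit function theorem and Taylor's formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this note is an equation $G(x,y)=0$, in one unknown $y$ and variables
$x=(x_1,\ldots,x_n)$, whose left-hand side belongs to a quasianalytic class $\cQ$.
Belotto da Silva, Biborski and Bierstone \cite{BBB} proved that a formal solution at a single
point always comes from a true solution, in a suitable enlargement $\cQ'$ of $\cQ$.
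We give a short proof of their theorem.

To describe $\cQ'$, let $\cD_{\cQ}$ be the class of $\cC^\infty$ functions that are locally
definable in the $o$-minimal structure $\IR_{\cQ}$ generated by $\cQ$ (Section \ref{sec:quasian}).
The two principal cases are the following.

\smallskip\noindent
(1)\, If $\cQ$ is a quasianalytic Denjoy-Carleman class $\cQ_M$, then
$\cQ' := \cQ_{M^{(p)}}\cap\cD_{\cQ}$, where $p$ is a positive integer and $M^{(p)}_k := M_{pk}$.

\smallskip\noindent
(2)\, If $\cQ$ consists of the $\cC^\infty$ functions locally definable in a polynomially
bounded $o$-minimal structure, then $\cQ' := \cD_{\cQ} = \cQ$.

\smallskip\noindent
For any other quasianalytic class, we put $\cQ' := \cD_{\cQ}$. In all cases, $\cQ'$ is a
quasianalytic class containing $\cQ$.

\begin{theorem}[{\cite[Thm.\,1.1]{BBB}}]\label{thm:main}
Let $G$ be a nonzero germ of class $\cQ$ at $(a,b)\in\IR^n\times\IR$. Then every formal power
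series solution $H$ of $G(x,y)=0$ at $a$, with constant term $b$, is the Taylor expansion of a
solution $h\in\cQ'(V)$ on some neighbourhood $V$ of $a$. In case \textup{(1)}, the integer $p$
depends only on $G$.
\end{theorem}

The enlargement cannot be avoided in case (1), even if $G$ is linear in $y$, by recent work of
Belotto da Silva and Kiro \cite[Thm.\,1.10]{BK}. Linear equations were treated earlier, in the
definable setting, by Nowak \cite{N}.

The proof in \cite{BBB} is by induction on the order of $G$ in $y$. Each step involves
desingularization of an ideal and a power substitution, and the solution has to be brought back
down through all these mappings. The descent relies on curve selection, topological
noetherianity, Glaeser's composite function theorem, and inductive estimates for blowings-up and
power substitutions. Belotto da Silva, Bierstone and Chow \cite{BBC} later extended the descent
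to more general mappings, using the same tools.

The proof below needs neither the induction nor these tools of descent. We reduce at once to the
case that $\p_yG(x,H)$ has finite order $m$, and make three observations.
\begin{enumerate}
\item[(a)] A formal solution can be continued, with estimates, along any parametrization on
which $\p_yG$ is a monomial times a unit (Proposition \ref{prop:contin}).
\item[(b)] Formal solutions near $H$ are isolated from all others by their $m$-jets
(Lemma \ref{lem:sep}). By (a) and one resolution of singularities in the space of $m$-jets, they
give a continuous family over a compact set $L$ (Proposition \ref{prop:family}).
\item[(c)] By (a) again, now along lines, $L$ contains a neighbourhood of $a$, and the family
consists there of the Taylor expansions of a $\cC^\infty$ function (Section \ref{sec:main}).
\end{enumerate}

Several ideas are borrowed. The rescaling in (a) is that of Tougeron's implicit function theorem
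\cite[Ch.\,III]{T}. Continuing a formal series by means of functions $f_\al$, obtained by
division by a monomial, is the \emph{quasianalytic continuation} of \cite[\S4]{BBB}; see also
\cite{N}. The exponent $p=2|\ga|+1$ that we obtain occurs, for a different problem, in
\cite[Thm.\,1.4]{BBC}. Lemma \ref{lem:sep} is in the spirit of Hensel's lemma and of Greenberg's
theorem on approximate solutions \cite{Gr}.

Section \ref{sec:systems}, which is not needed for Theorem \ref{thm:main}, shows that the argument
applies also to square systems, and thus gives the factorization theorem \cite[Thm.\,1.2]{BBB}.

\section{Quasianalytic classes}\label{sec:quasian}

This section lists the definitions and the known results that we use. A \emph{cube} is always
centred at the origin and has nonempty interior. We write $\hat f$ for the Taylor expansion of
$f$ at the origin, and $e_1,\ldots,e_n$ for the standard basis of $\IR^n$.

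\begin{definition}\label{def:quasian}
A \emph{quasianalytic class} $\cQ$ consists of a sheaf of $\IR$-algebras of $\cC^\infty$
functions on each $\IR^n$, containing the polynomials, stable under composition, and with the
following properties.
\begin{enumerate}
\item If $f\in\cQ(U)$ vanishes where $x_i=c$, then $f\in(x_i-c)\,\cQ(U)$.
\item The inverse function theorem (equivalently, the implicit function theorem) holds in $\cQ$.
\item If $U$ is connected and $f\in\cQ(U)$ is flat at some point, then $f=0$.
\end{enumerate}
\end{definition}

Such a class is stable under differentiation, by (1). We say that a germ of class $\cQ$ at
$0\in\IR^r$ is \emph{monomial} if it equals $z^\ga$ times a unit, for some $\ga\in\IN^r$.
Resolution of singularities is needed only in the following form.

\begin{theorem}[Bierstone and Milman {\cite[Thm.\,5.9]{BM}}]\label{thm:res}
Let $g$ be a nonzero germ of class $\cQ$ at $s\in\IR^N$. Then there is a proper $\cQ$-mapping
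$\pi$ from an $N$-dimensional $\cQ$-manifold $Z$ onto an open neighbourhood of $s$, such that
every point of $Z$ is the origin of a $\cQ$-coordinate system in which $g\circ\pi$ is monomial.
\end{theorem}

\subsection{Definable functions}
Let $\IR_{\cQ}$ be the expansion of the real field by the restrictions $f|_C$, where $C$ is a
closed cube and $f$ is of class $\cQ$ near $C$. This structure is $o$-minimal and polynomially
bounded \cite{RSW}. The locally definable $\cC^\infty$ functions of any such structure form a
quasianalytic class \cite{Mil}. So $\cD_{\cQ}$ is a quasianalytic class containing $\cQ$. In case
(2) of the introduction, $\IR_{\cQ}$ is a reduct of the given structure, so that $\cD_{\cQ}=\cQ$.
These results serve only to show that $\cQ'$ is quasianalytic; they play no part in the
construction of $h$.

\subsection{Denjoy-Carleman classes}
Let $M=(M_k)_{k\in\IN}$ be a positive logarithmically convex sequence such that
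$\sup_{k\geq1}(M_{k+1}/M_k)^{1/k}<\infty$. The class $\cQ_M$ consists of the $\cC^\infty$
functions $f$ which, on each compact subset of their domain, satisfy
\begin{equation}\label{eq:DC}
|\p^\al f|\leq AB^{|\al|}\al!\,M_{|\al|}\quad\text{for all }\al,
\end{equation}
for some $A,B>0$. It has all the properties in Definition \ref{def:quasian}, except possibly (3);
see \cite[\S4]{BM}. Both conditions on $M$ pass to $M^{(p)}$. Replacing $M_k$ by $c^kM_k$ changes
neither $\cQ_M$ nor $\cQ_{M^{(p)}}$, so we assume that $M$ is nondecreasing. The classes
$\cQ_{M^{(p)}}$ then increase with $p$. If $\cQ=\cQ_M$ is quasianalytic, it follows that
$\cQ_{M^{(p)}}\cap\cD_{\cQ}$ is a quasianalytic class containing $\cQ$.

\section{A regularity estimate}\label{sec:reg}

From now on, $\cQ$ is a quasianalytic class. The following is the only estimate that we need.

\begin{lemma}\label{lem:div}
Let $I\subset\IR^r$ be an open cube and let $f\in\cQ(I)$. If $z^\be$ divides $\hat f$, then
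$f=z^\be g$, where $g\in\cQ(I)$. Moreover, for every closed cube $C\subset I$,
$$
\max_C|g|\leq\frac{1}{\be!}\max_C|\p^\be f|.
$$
\end{lemma}

\begin{proof}
If $\be_i>0$, then $f|_{z_i=0}$ is flat at $0$, so it vanishes, and we can divide $f$ by $z_i$
in $\cQ(I)$. Repeating this gives $g$.

For any $v\in\cC^\infty(I)$, Taylor's formula in $z_i$, applied to $z_i^kv$, shows that
$k!\max_C|v|\leq\max_C|\p_i^k(z_i^kv)|$. The operator $v\mapsto\p^\be(z^\be v)$ is the composite
of the operators $v\mapsto\p_i^{\be_i}(z_i^{\be_i}v)$, $i=1,\ldots,r$, so the inequality follows.
\end{proof}

In particular, a germ of class $\cQ$ is monomial as soon as its Taylor expansion is a monomial
times a unit. Hence every factor of a monomial germ is monomial, and so is every nonzero germ in
one variable.

\section{Continuation of formal solutions}\label{sec:contin}

Let $F$ be a $\cC^\infty$ function, and let $\Phi$ be a tuple of formal power series whose
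constant term lies in the domain of $F$. We write $F(\Phi)$ for the result of substituting $\Phi$
in the Taylor expansion of $F$ at $\Phi(0)$. The coefficients of degree $\leq k$ of $F(\Phi)$ are
$\cC^\infty$ functions of the coefficients of degree $\leq k$ of $\Phi$, and these functions are
of class $\cQ$ if $F$ is.

Let $G\in\cQ(U\times W)$, where $U\subset\IR^n$ is open and $W$ is an open interval. Put
$X=(X_1,\ldots,X_n)$. A \emph{formal solution at} $\xi\in U$ is a series $Y\in\IR\llb X\rrb$ such
that $Y(0)\in W$ and $G(\xi+X,Y)=0$. We denote by $(X)$ or $(z)$ the ideal generated by the
indicated variables.

\begin{proposition}\label{prop:contin}
Let $Y$ be a formal solution at $\xi$. Let $\vp\colon(\IR^r,0)\to(\IR^n,0)$ and
$\psi\colon(\IR^r,0)\to(\IR,Y(0))$ be germs of class $\cQ$. Assume that, for some monomial
$w=z^\ga$,
\begin{equation}\label{eq:hyp}
\p_yG(\xi+\vp,\psi)=w\cdot\mathrm{unit},\qquad Y(\hat\vp)-\hat\psi\in w\cdot(z).
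\end{equation}
Then there are a closed cube $C\subset\IR^r$ and functions $f_\al$, $\al\in\IN^n$, of class $\cQ$
near $C$, with the following properties.
\begin{enumerate}
\item $\hat f_\al=(\p^\al Y)(\hat\vp)$.
\item For all $z\in C$, the series $Y_z:=\sum_\al f_\al(z)X^\al/\al!$ is a formal solution at
$\xi+\vp(z)$. Moreover, $Y_0=Y$.
\item If $\cQ=\cQ_M$, then there are $A,B>0$ such that $|f_\al|\leq AB^{|\al|}\al!\,M_{p|\al|}$ on
$C$, for all $\al$, where $p=2|\ga|+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the second condition of \eqref{eq:hyp}, we can write
$$
Y(\hat\vp+w^2X)=\hat\psi+wE,\qquad E\in\IR\llb z,X\rrb,\quad E(0,0)=0.
$$
Consider the germ of class $\cQ$
$$
\Ga(z,X,T):=G\bigl(\xi+\vp(z)+w^2X,\ \psi(z)+wT\bigr).
$$
Then $\hat\Ga(z,X,E)=0$. By Taylor expansion in $(X,T)$ and the first condition of
\eqref{eq:hyp},
\begin{equation}\label{eq:cong}
\hat\Ga(z,X,T)\equiv\hat\Ga(z,0,0)\pmod{w^2}.
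\end{equation}
Putting $T=E$, we see that $w^2$ divides $\hat\Ga(z,0,0)$, and hence divides $\hat\Ga$. By Lemma
\ref{lem:div}, $\Ga=w^2\Ga_1$, with $\Ga_1$ of class $\cQ$.

Now $\hat\Ga_1(z,X,E)=0$, so that $\Ga_1(0)=0$, while
$\p_T\Ga_1(z,0,0)=\p_yG(\xi+\vp,\psi)/w$ is a unit. The equation $\Ga_1=0$ therefore has a
solution $T=\eta(z,X)$ of class $\cQ$, with $\eta(0,0)=0$. By uniqueness in the formal implicit
function theorem, $\hat\eta=E$. Thus $\theta:=\psi+w\eta$ is of class $\cQ$ on a product of open
cubes $I\times I'$, and
\begin{equation}\label{eq:theta}
G(\xi+\vp+w^2X,\theta)=0\ \text{ on }I\times I',\qquad \hat\theta=Y(\hat\vp+w^2X).
\end{equation}

The function $\p_X^\al\theta(z,0)\in\cQ(I)$ has Taylor expansion
$w^{2|\al|}(\p^\al Y)(\hat\vp)$. By Lemma \ref{lem:div},
$$
\p_X^\al\theta(z,0)=w^{2|\al|}f_\al(z),
$$
where $f_\al\in\cQ(I)$ satisfies (1). In particular, $Y_0=Y$. For fixed $z\in I$, the Taylor
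expansion of $\theta(z,\cdot)$ is $Y_z(w(z)^2X)$. So \eqref{eq:theta} gives
$G(\xi+\vp(z)+X,Y_z)=0$ whenever $w(z)\neq0$. The same then holds for all $z\in I$, since each
coefficient is continuous in $z$. This proves (2), for any closed cube $C\subset I$.

Finally, suppose that $\cQ=\cQ_M$, and put $\be:=2|\al|\ga$, so that $|\al|+|\be|=p|\al|$. By
Lemma \ref{lem:div} and the estimates \eqref{eq:DC} for $\theta$,
$$
\max_C|f_\al|\ \leq\ \frac1{\be!}\max_{C\times\{0\}}|\p_z^\be\p_X^\al\theta|
\ \leq\ AB^{p|\al|}\al!\,M_{p|\al|}.
$$
This is (3), with $B^p$ in place of $B$.
\end{proof}

\section{Jets of solutions}\label{sec:jets}

Throughout this section, $H$ is a formal solution at $0\in U$ such that
$$
\delta:=\p_yG(X,H)\neq0,
$$
and $m$ is the order of $\delta$. For $Y\in\IR\llb X\rrb$, let $jY$ be the sum of the terms of $Y$
of degree $\leq m$. Let $J$ be the set of pairs $(\xi,P)$, where $\xi\in U$ and $P\in\IR[X]$ has
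degree $\leq m$ and $P(0)\in W$. Then $J$ is open in a finite-dimensional vector space. Put
$$
S:=\{(\xi,P)\in J:\ G(\xi+X,P)\in(X)^{m+1}\},\qquad s:=(0,jH).
$$
If $Y$ is a formal solution at $\xi$, then $(\xi,jY)\in S$.

\begin{lemma}\label{lem:sep}
\textup{(1)} There is a neighbourhood $\Om$ of $s$ in $J$ such that, for each $\xi$, at most one
formal solution $Y$ at $\xi$ satisfies $(\xi,jY)\in\Om$.

\smallskip\noindent
\textup{(2)} Let $z\mapsto(\vp(z),P(z,X))$ be a $\cC^\infty$ germ $(\IR^r,0)\to(J,s)$ with values
in $S$, and let $\psi(z):=P(z,0)$. Then $\hat\psi=H(\hat\vp)$.
\end{lemma}

\begin{proof}
Let $K(x,y,y'):=\int_0^1\p_yG(x,ty+(1-t)y')\,dt$. Then
\begin{equation}\label{eq:K}
(y-y')\,K(x,y,y')=G(x,y)-G(x,y'),\qquad K(X,H,H)=\delta\notin(X)^{m+1}.
\end{equation}

(1) By continuity of the coefficients of degree $\leq m$, we can choose $\Om$ so that
$K(\xi+X,Y,Y')\neq0$ whenever $(\xi,jY)$ and $(\xi,jY')$ lie in $\Om$. If $Y$ and $Y'$ are also
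formal solutions at $\xi$, then $(Y-Y')K(\xi+X,Y,Y')=0$, so that $Y=Y'$.

(2) We work in $\IR\llb z,X\rrb$, with $Y:=\hat P(z,X)$ and $Y':=H(\hat\vp+X)$. Since the given
germ has values in $S$, we have $G(\hat\vp+X,Y)\in(X)^{m+1}$. Also, $G(\hat\vp+X,Y')=0$. By
\eqref{eq:K},
$$
(Y-Y')\,K(\hat\vp+X,Y,Y')\in(X)^{m+1}.
$$
When $z=0$, the second factor becomes $K(X,jH,H)$, which is congruent to $\delta$ modulo
$(X)^{m+1}$. So this factor has order $\leq m$ in $X$. Order in $X$ is additive, because
$\IR\llb z\rrb$ is a domain. Therefore $Y-Y'\in(X)$, and we conclude by setting $X=0$.
\end{proof}

\begin{proposition}\label{prop:family}
There are a compact set $L\subset U$ containing $0$, and a formal solution
$H_\xi=\sum_\al h_\al(\xi)X^\al/\al!$ at each $\xi\in L$, such that $H_0=H$ and the following hold.
\begin{enumerate}
\item Each $h_\al\colon L\to\IR$ is continuous and definable in $\IR_{\cQ}$.
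\item If $\cQ=\cQ_M$, then there are $A,B>0$ and a positive integer $p$ such that
$|h_\al|\leq AB^{|\al|}\al!\,M_{p|\al|}$ on $L$, for all $\al$.
\item There is an open neighbourhood $\Om'$ of $s$ such that, if $Y$ is a formal solution at
$\xi$ with $(\xi,jY)\in\Om'$ and $\p_yG(\xi,Y(0))\neq0$, then $\xi\in L$ and $Y=H_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho(\xi,P)$ be the sum of the squares of the coefficients of degree $\leq m$ of
$G(\xi+X,P)$, and let $\Delta(\xi,P):=\p_yG(\xi,P(0))$. These are functions of class $\cQ$ on $J$,
and $S=\rho^{-1}(0)$. Their germs at $s$ are nonzero, because $\delta\neq0$ and
$\rho\geq G(\xi,P(0))^2$. Put $S^*:=S\setminus\Delta^{-1}(0)$, and let $\pi$ be the mapping given
by Theorem \ref{thm:res} for the nonzero germ $\rho\Delta$.

Consider $c\in\pi^{-1}(s)$. In suitable coordinates centred at $c$, both $\rho\circ\pi$ and
$\Delta\circ\pi$ are monomial. Near $c$, therefore, $\pi^{-1}(S^*)$ is covered by those coordinate
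hyperplanes on which $\rho\circ\pi$ vanishes identically and $\Delta\circ\pi$ does not. The
restriction of $\pi$ to such a hyperplane is a germ $\s=(\vp,P)$ of class $\cQ$, as in Lemma
\ref{lem:sep}(2). So $\hat\psi=H(\hat\vp)$, where $\psi(z)=P(z,0)$. Moreover,
$\p_yG(\vp,\psi)=\Delta\circ\s$ is monomial. Proposition \ref{prop:contin}, with $\xi=0$ and
$Y=H$, provides a closed cube $C$ in the hyperplane, functions $f_\al$, and formal solutions $Y_z$
at $\vp(z)$. Since $Y_0=H$, we can shrink $C$ so that $(\vp(z),jY_z)\in\Om$ for all $z\in C$,
where $\Om$ is given by Lemma \ref{lem:sep}(1).

The finitely many cubes attached to $c$ cover $\pi^{-1}(S^*)\cap Z_c$, for some open neighbourhood
$Z_c$ of $c$. Since $\pi$ is proper, finitely many $Z_c$ cover $\pi^{-1}(\Om')$, for some open
neighbourhood $\Om'\subset\Om$ of $s$ contained in the image of $\pi$. Index the corresponding
cubes and their data by $\la$. Then $S^*\cap\Om'$ lies in the finite union
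$\bigcup_\la\s_\la(C_\la)$. Put
$$
L:=\{0\}\cup\bigcup_\la\vp_\la(C_\la).
$$
At each $\xi\in L$, we have found a formal solution $H_\xi$ with $(\xi,jH_\xi)\in\Om$, and there
is only one, by Lemma \ref{lem:sep}(1). Thus $H_0=H$, and $h_\al\circ\vp_\la=f_{\la,\al}$ on
$C_\la$.

The graph of $h_\al$ is therefore the union of a point and the sets
$(\vp_\la,f_{\la,\al})(C_\la)$. It is compact and definable, which gives (1). Assertion (2)
follows from Proposition \ref{prop:contin}(3), on taking the largest constants. (The point $0$ is
covered, as $0=\vp_\la(0)$. There is at least one index $\la$, as we note after the proof of Claim
\ref{claim:line}, which uses only (1) and (3).) Finally, if $Y$ is as in (3), then
$(\xi,jY)\in S^*\cap\Om'$. So $\xi\in\vp_\la(C_\la)$ for some $\la$, and $Y=H_\xi$ by uniqueness.
\end{proof}

\section{Solution of the equation}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
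We translate $(a,b)$ to the origin. Each formal solution $H$ with $H(0)=0$ gives a prime factor
$y-H$ of the nonzero element $\hat G$ of the factorial ring $\IR\llb X,y\rrb$, and different
solutions give non-associated factors. So there are only finitely many such $H$. We can treat them
one at a time, and take the largest $p$.

Fix $H$. We need only find $h$ of class $\cQ'$ with $\hat h=H$, for then $G(x,h(x))$ is a flat
germ of class $\cQ'$. Since
$$
0\neq\hat G(X,H+T)=\sum_{k\geq1}\p_y^kG(X,H)\,T^k/k!,
$$
there is a least $k\geq1$ such that $\p_y^kG(X,H)\neq0$. After replacing $G$ by $\p_y^{k-1}G$, we
are in the situation of Section \ref{sec:jets}.

Choose a basis of $\IR^n$ consisting of vectors at which the initial form of $\delta$ does not
vanish. After this linear change of coordinates, each $X_i^m$ has nonzero coefficient in $\delta$.
Take $L$, $H_\xi$, $h_\al$ and $\Om'$ from Proposition \ref{prop:family}. Since the $h_\al$ are
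continuous, there is an open cube $V\subset U$ such that, for all $\xi\in L\cap V$, we have
$(\xi,jH_\xi)\in\Om'$, and each $X_i^m$ has nonzero coefficient in $\p_yG(\xi+X,H_\xi)$.

\begin{claim}\label{claim:line}
Let $\xi\in L\cap V$ and $1\leq i\leq n$. Then $\xi+te_i\in L$ for all small $t$, and
$\p_ih_\al(\xi)$ exists and equals $h_{\al+e_i}(\xi)$, for all $\al$.
\end{claim}

To see this, let $\vp(t):=te_i$, and let $\psi(t)$ be the polynomial $(jH_\xi)(te_i)$. Then
$H_\xi(te_i)-\psi\in(t^{m+1})$. The series
\begin{equation}\label{eq:line}
\p_yG\bigl(\xi+te_i,H_\xi(te_i)\bigr)
\end{equation}
has some order $\mu\leq m$, so $\p_yG(\xi+\vp,\psi)$ also has order $\mu$. Thus \eqref{eq:hyp}
holds with $Y=H_\xi$ and $w=t^\mu$. Proposition \ref{prop:contin} gives formal solutions
$Y_t=\sum_\al f_\al(t)X^\al/\al!$ at $\xi+te_i$, with $Y_0=H_\xi$.

For small $t$, we have $(\xi+te_i,jY_t)\in\Om'$. Moreover, $\p_yG(\xi+te_i,f_0(t))\neq0$ for small
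$t\neq0$, because the Taylor expansion of this function is \eqref{eq:line}. By Proposition
\ref{prop:family}(3),
$$
\xi+te_i\in L\quad\text{and}\quad h_\al(\xi+te_i)=f_\al(t)
$$
for small $t\neq0$, and this is true also for $t=0$. Since $\hat f_\al=(\p^\al H_\xi)(te_i)$, we
have $f_\al'(0)=h_{\al+e_i}(\xi)$. This proves the claim. (In particular, $L\neq\{0\}$, so the set
of indices $\la$ in Section \ref{sec:jets} is not empty.)

By the claim, the compact set $L$ meets every segment in $V$ parallel to a coordinate axis in an
open and closed subset of that segment. Since $0\in L$ and $V$ is a cube, $V\subset L$. The
functions $h_\al$ are continuous on $V$ and satisfy $\p_ih_\al=h_{\al+e_i}$. So $h:=h_0|_V$ is
$\cC^\infty$ and $\p^\al h=h_\al$; in particular, $\hat h=H$. By Proposition
\ref{prop:family}(1),\,(2), $h\in\cQ'(V)$.
\end{proof}

\section{Remarks on systems and factorization}\label{sec:systems}

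The proof extends with little change to several unknowns. (Systems with one independent variable
are studied by Elkhadiri \cite{E}.)

\begin{theorem}\label{thm:systems}
Let $G\colon(\IR^n\times\IR^q,(0,b))\to\IR^q$ be a germ of class $\cQ$. Let
$H\in\IR\llb X\rrb^q$ satisfy $H(0)=b$, $G(X,H)=0$ and $\det\p_yG(X,H)\neq0$. Then $H$ is the
Taylor expansion of a solution of class $\cQ'$ \textup{(}for some $p$, if $\cQ=\cQ_M$\textup{)}.
\end{theorem}

\begin{proof}
Take $W\subset\IR^q$ convex, and let $Y$, $P$, $\psi$ and $T$ be vectors. Read $\det\p_yG$ for
$\p_yG$ in \eqref{eq:hyp}, in the definitions of $\delta$ and $\Delta$, in Proposition
\ref{prop:family}(3), and in Section \ref{sec:main}, whose first two paragraphs are needed only for
the remark that $\hat h=H$ implies $G(x,h(x))=0$. There are two further changes.

In the proof of Proposition \ref{prop:contin}, multiply $\Ga$ by the adjugate of the matrix
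$\p_yG(\xi+\vp,\psi)$. The part of $\Ga(z,0,T)$ linear in $T$ is then
$w^2\cdot\mathrm{unit}\cdot T$. So \eqref{eq:cong} holds, and $\p_T\Ga_1(0)$ is invertible. The
adjugate is invertible on the dense set where $w\neq0$, so we still get \eqref{eq:theta}.

In the proof of Lemma \ref{lem:sep}, the integral is a matrix. Let $K$ be its determinant. Then
\eqref{eq:K} holds with $G(x,y)-G(x,y')$ multiplied by the adjugate of this matrix, and the
argument applies to each component of $Y-Y'$.
\end{proof}

\begin{corollary}[{\cite[Thm.\,1.2]{BBB}}]\label{cor:poly}
Let $G$ be a monic polynomial in $y$ whose coefficients are germs of class $\cQ$ at $0\in\IR^n$.
Then the factorization of $\hat G$ into monic irreducible elements of $\IR\llb X\rrb[y]$ is the
Taylor expansion of a factorization of $G$ into monic polynomials with coefficients of class
$\cQ'$ \textup{(}for some $p$, if $\cQ=\cQ_M$\textup{)}.
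\end{corollary}

\begin{proof}
Let $F$ be a monic irreducible factor of $\hat G$, of multiplicity $k$. Let $R$ be the monic
polynomial proportional to $\p_y^{k-1}G$. Then $\hat R=FF^*$, where $F^*$ is monic and not
divisible by $F$. Regard $R=F_1F_2$ as a square system of equations for the coefficients of monic
polynomials $F_1$, $F_2$ of the same degrees as $F$, $F^*$. Its Jacobian determinant is the
resultant of $F_1$ and $F_2$, up to sign (a classical fact, used also in \cite[\S5]{BBB}). This is
nonzero at the formal solution $(F,F^*)$. By Theorem \ref{thm:systems}, the coefficients of $F$
come from germs of class $\cQ'$. We do this for each $F$ and take the largest $p$. The product of
the resulting polynomials, with multiplicities, equals $G$, by quasianalyticity.
\end{proof}

\end{document}
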